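\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MU}{\mathcal{M}_U}
\newcommand{\tV}{\tilde V}
\newcommand{\tk}{\tilde k}
\newcommand{\tP}{\tilde P}
\newcommand{\tR}{\tilde R}
\newcommand{\tS}{\tilde S}
\newcommand{\tE}{\tilde E}
\newcommand{\tI}{\tilde I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Universal Equivalence on Cubic Surfaces with Good Reduction:\\
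All Cases of Non-Triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a smooth cubic surface with good reduction over a $p$-adic field. In 1981 Swinnerton-Dyer showed that Manin's universal equivalence on $V$ is trivial, apart from three families in residue characteristic $2$ and $3$ which he left undecided. We decide all three.

Over any complete discretely valued field, with any residue field, we prove that reduction is a bijection on universal equivalence classes, unless the reduced surface is defined over $\FF_2$ and has exactly one rational point. In that case the classes form an elementary abelian $2$-group. This group is trivial precisely when the field is $\Q_2$ and the normalized Hessian is divisible by $16$ at the points of $V$. We thus obtain the complete list of cubic surfaces with good reduction over a local field on which universal equivalence is finer than $R$-equivalence.
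\end{abstract}

\section{Introduction}

Let $V$ be a smooth cubic surface over a field $k$. A line through two points of $V(k)$ usually meets $V$ in a third. Manin's \emph{universal equivalence} $U$ is the finest equivalence relation on $V(k)$ for which this construction gives a well-defined operation on classes. The classes form a commutative Moufang loop (CML), denoted $\MU(k)$, which maps onto the set of $R$-equivalence classes \cite{Man}.

Suppose that $k$ is $p$-adic and that $V$ has good reduction. Swinnerton-Dyer \cite{SD} determined $U$ on the reduced surface $\tV$. He showed that $U$ is trivial on $V$ outside three exceptional families, recalled in Theorem~\ref{thm:sd2}. Some members of the third family are known to have non-trivial $U$ \cite{Man,Kan82}, and these are the subject of the recent paper of Kanevsky, Salazar and Harvey \cite{KSH}. These works leave open whether there are further examples, and in particular whether the first two families contain any.

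For $R$-equivalence the corresponding question has a uniform answer: reduction is always bijective on classes, by a theorem of Koll\'ar \cite[Thm.~2]{Kol04}. His proof deforms rational curves of large degree. It does not apply to $U$, because a rational curve need not lie in one $U$-class. We show that the same statement nevertheless holds for $U$, with a single exceptional reduction.

\subsection{Main Results}

Throughout, $k$ is a complete discretely valued field with ring of integers $\OO$, uniformizer $\pi$, normalized valuation $v$ and residue field $\tk$. The surface $V$ is given by a cubic form $F$ over $\OO$ whose reduction defines a smooth surface $\tV$.

\begin{maintheorem}\label{thm:A}
Unless $\tk=\FF_2$ and $\#\tV(\FF_2)=1$, reduction induces a bijection
\[
V(k)/U\longrightarrow \tV(\tk)/U .
\]
\end{maintheorem}

There is no assumption on the characteristics, and $\tk$ may be infinite or imperfect. In the remaining case the answer depends on the lift and on the field. Let $H^*=\frac14\det(\partial_i\partial_jF)$ be the normalized Hessian, viewed as a universal polynomial with integer coefficients. We evaluate it at primitive coordinate vectors.

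\begin{maintheorem}\label{thm:B}
Suppose that $\tk=\FF_2$ and $\#\tV(\FF_2)=1$. Then $\MU(k)$ is a finite elementary abelian $2$-group, and exactly one of the following holds.
\begin{enumerate}
\item $v(H^*(P))=2$ for all $P\in V(k)$. In this case $\MU(k)\cong\Z/2$.
\item $v(H^*(P))\ge4$ for all $P\in V(k)$. In this case $\MU(k)$ is trivial if and only if $k=\Q_2$.
\end{enumerate}
\end{maintheorem}

Together with Swinnerton-Dyer's theorem over finite fields, these results give the full list.

\begin{corollary}\label{cor:list}
Let $\tk=\FF_q$. Universal equivalence on $V(k)$ is non-trivial in exactly the following cases.
\begin{enumerate}
\item $q=2$, and $\tV$ has no rational line and three rational points, all Eckardt. Then $\MU(k)\cong\Z/3$.
\item $q=4$, and $\tV$ has no rational line and nine rational points, all Eckardt. Then $\MU(k)\cong(\Z/3)^2$.
\item $q=2$, the surface $\tV$ has one rational point, and either $k\ne\Q_2$ or $v(H^*)=2$ on $V(k)$. Then $\MU(k)$ is an elementary abelian $2$-group.
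\end{enumerate}
\end{corollary}

Thus $U$ is always trivial in residue characteristic $3$, and Swinnerton-Dyer's second family contributes nothing outside the third. With good reduction over a local field, $\MU(k)$ is always associative. On the other hand, Theorem~\ref{thm:B}(ii) gives new examples: over a totally ramified extension $k\neq\Q_2$ of $\Q_2$, \emph{every} lift of the one-point surface has non-trivial $U$.

By \cite{SD} and \cite[Thm.~2]{Kol04}, $R$-equivalence on $V(k)$ is trivial whenever $\tk$ is finite. So Corollary~\ref{cor:list} also lists exactly the cases in which $U$ and $R$ differ.

We do not compute the order of $\MU(k)$ in Theorem~\ref{thm:B}(ii) when $k\ne\Q_2$. Nor do we settle the question that motivates \cite{KSH}, namely whether universal torsors with a rational point over cubic surfaces are rational \cite[\S2.8]{CTS}.

\subsection{Timeline of Prior Work}

\begin{itemize}
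\item \textbf{1972:} Manin's book \cite{Man} develops admissible equivalence, splits the loop of classes into a $2$-part and a $3$-part, and proves finiteness over local fields. It contains an example of type (ii) in Corollary~\ref{cor:list}.
\item \textbf{1981:} Swinnerton-Dyer \cite{SD} proves Theorems~\ref{thm:sd1} and~\ref{thm:sd2} below. We follow his strategy of showing that each residue disc lies in one class, and of passing this property along secants.
\item \textbf{1982:} Kanevsky \cite{Kan82} computes $U$ for Manin's example and related surfaces. He finds a quotient $\Z/2$ for a lift of the one-point surface. The rescaling in Section~\ref{sec:rescale} and the character in Section~\ref{sec:casei} are his.
\item \textbf{2004:} Koll\'ar \cite{Kol04} proves the specialization theorem for $R$-equivalence.
\item \textbf{2021:} Kanevsky \cite{Kan21} finds a non-associative loop of classes on a $3$-adic cubic surface with bad reduction.
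\item \textbf{2026:} In \cite{KSH}, Kanevsky's one-point example over $\Q_2$ is shown to have exactly two $U$-classes, which is an instance of Theorem~\ref{thm:B}(i). Universal torsors with a point are shown to be rational over quartic del Pezzo surfaces in characteristic zero \cite{TZ}, and not always rational in degrees $1$ and $2$ \cite{STZ}.
\end{itemize}

\section{Background}

\subsection{Algebraic Structures on Cubic Surfaces}

Let $X$ be a smooth cubic surface over a field $K$. Three points of $X(K)$ are \emph{collinear} if they lie on a $K$-line contained in $X$, or if their sum is the intersection cycle of $X$ with a $K$-line. We write $P\circ R$ for the third point when it is unique.

An equivalence relation is \emph{admissible} if, in every collinear triple, the classes of two points determine the class of the third. The finest admissible relation is $U$. Classes carry a commutative operation $\circ$ with $x\circ(x\circ y)=y$, and the loop law with origin $o$ is $xy=o\circ(x\circ y)$. All rational points of a $K$-line on $X$ are equivalent.

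\begin{definition}
A \emph{character} is a function $f\colon X(K)\to\FF_2$ whose sum over every collinear triple is zero. A point $R$ is a \emph{tangent point} if $P,P,R$ are collinear for some $P\in X(K)$.
\end{definition}

Characters vanish at tangent points, and in particular on $K$-lines in $X$.

\subsection{Tangent Sections}

Let $T_P$ be the tangent plane at $P\in X(K)$, and put $\Gamma_P=X\cap T_P$. This is a reduced plane cubic. In affine coordinates on $T_P$ centered at $P$, its equation is
\[
Q(x,y)+c(x,y)=0,
\]
with $Q$ quadratic and $c$ cubic. Put $B(u,d)=Q(u+d)-Q(u)-Q(d)$. A $K$-rational tangent direction $d$ is called
\begin{itemize}
\item \emph{ordinary} if $Q(d)\ne0$;
\item \emph{inflectional} if $Q(d)=0$ and $c(d)\ne0$;
\item a \emph{line direction} if $Q(d)=c(d)=0$.
\end{itemize}
The line in an ordinary direction cuts out $2P+R$, where $R\ne P$ is a smooth point of $\Gamma_P$. We call $R$ a \emph{target} of $P$ and write $P\to R$. In this situation $P\notin T_R$.

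The point $P$ is \emph{parabolic} if $B$ is degenerate. In characteristic $2$ this means $B=0$. It is an \emph{Eckardt point} if $Q=0$, and then $c$ is separable.

Over $\FF_q$, a parabolic point that is not Eckardt has $q$ ordinary directions and one further direction. If that direction is inflectional, then $\Gamma_P$ is an irreducible cuspidal cubic, and we call $P$ a \emph{cusp}. Otherwise $\Gamma_P$ is a smooth conic together with its tangent line at $P$.

We write $\partial_u$ for the derivative along a vector $u$. The \emph{polar} of a point $O\in\PP^3$ is the quadric $\partial_OF=0$. It contains $P\in X$ exactly when $O\in T_P$.

\begin{lemma}\label{lem:polar}
The form $\partial_OF$ is non-zero. In particular, a polar contains at most two planes.
\end{lemma}

\begin{proof}
We work over an algebraic closure. Suppose that $\partial_wF=0$ in coordinates $w,x,y,z$. The other three partial derivatives have a common zero. If the characteristic is not $3$, this is a singular point of $X$ by Euler's relation.

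In characteristic $3$ we have $F=aw^3+g(x,y,z)$, and $a\neq0$ because $X$ is not a cone. The section $dg$ of $\Omega^1_{\PP^2}(3)$ has a zero, since this bundle has $c_2=3$. The point of $X$ above that zero is singular.
\end{proof}

The next lemma underlies the classical unirational parametrization of $X$ by two tangent sections.

\begin{lemma}\label{lem:skew}
Suppose that $K$ is infinite and $X(K)\neq\emptyset$. There are points $A_1,A_2\in X(K)$ with targets $A_i\to P_i$ such that $P_1\notin T_{P_2}$, $P_2\notin T_{P_1}$, and the tangent lines to $\Gamma_{A_i}$ at $P_i$ are skew.
\end{lemma}

\begin{proof}
The set $X(K)$ is Zariski dense by \cite{Kol02}. Choose $A_1$ outside the $27$ lines, so that $\Gamma_{A_1}$ is an irreducible rational curve. At most one point $O$ lies on all its tangent lines. Choose $A_2\neq A_1$ outside the lines, and outside the polar of $O$ if $O$ exists.

The tangent line of $\Gamma_{A_1}$ then meets the line $T_{A_1}\cap T_{A_2}$ in a moving point. So the two tangent lines are skew for general $P_1,P_2$. The other two conditions hold for general $P_1,P_2$ because $\Gamma_{A_i}$ spans $T_{A_i}$, and this plane is tangent to $X$ only at $A_i$.
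\end{proof}

\begin{proposition}[Manin]\label{prop:structure}
Let $K$ be a local field with $X(K)\ne\emptyset$. The $U$-classes are open and finite in number. The loop $\MU(K)$ is the product of an elementary abelian $2$-group, dual to the group of characters, and a loop $X(K)/U_3$ in which $x\circ x=x$.
\end{proposition}

\begin{proof}
We recall the argument of \cite[\S\S13, 16]{Man}, in a form that covers all characteristics. In Lemma~\ref{lem:skew}, skewness makes the map $\circ\colon\Gamma_{A_1}\times\Gamma_{A_2}\dashrightarrow X$ \'etale at $(P_1,P_2)$. All targets of $A_i$ are equivalent, so some class contains a non-empty open set $\Omega$. Given $P$, choose $S\in\Omega\setminus T_P$. The map $P'\mapsto P'\circ(P\circ S)$ sends a neighborhood of $P$ into $\Omega$. Hence all classes are open, and there are finitely many by compactness.

Every class $x$ therefore contains a point outside the lines. Its tangent section contains three collinear targets, so $y=x\circ x$ satisfies $y\circ y=y$. Take such a class as origin. Then $x\circ x'=(xx')^{-1}$, and the identity $y\circ y=y$ reads $x^6=1$. A CML satisfying $x^6=1$ is the product of an abelian group killed by $2$ and a CML killed by $3$; see \cite[Cor.~13.3]{Man}.
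\end{proof}

\subsection{Results from \cite{SD}}

By Weil's formula, $\#X(\FF_q)\equiv1\pmod q$ and $\#X(\FF_q)\ge(q-1)^2$; see \cite[Ch.~IV]{Man}.

\begin{theorem}[{\cite[Thm.~1]{SD}}]\label{thm:sd1}
Universal equivalence on $X(\FF_q)$ is trivial unless $X$ has no rational line, has more than one rational point, and all its rational points are Eckardt. In that case every class is a single point, and $(q,\#X(\FF_q))$ is $(2,3)$ or $(4,9)$.
\end{theorem}

We state the next theorem for comparison and do not use it.

\begin{theorem}[{\cite[Thm.~2]{SD}}]\label{thm:sd2}
For $p$-adic $k$, universal equivalence on $V(k)$ is trivial except possibly when
\begin{enumerate}
\item $p=3$ and $\tilde H^*=0$ touches $\tV$ at every rational point;
\item $p=2$ and $\tilde H^*$ vanishes; or
\item $p=2$ and all rational points of $\tV$ are Eckardt.
\end{enumerate}
\end{theorem}

\subsection{Lifting Results}

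Put $\Sigma=\tV(\tk)$. The \emph{residue disc} $D(\tP)$ of $\tP\in\Sigma$ is the set of its lifts to $V(k)$. It is non-empty by Hensel's lemma. We call $\tP$ \emph{class-free} if $D(\tP)$ lies in one $U$-class. Rational lines on $\tV$ lift to $V$, because the scheme of lines is \'etale over $\OO$.

\begin{lemma}\label{lem:biject}
If all points of $\Sigma$ are class-free, then $V(k)/U\to\Sigma/U$ is a well-defined bijection.
\end{lemma}

\begin{proof}
Collinear triples reduce to collinear triples. So the pull-back of $U$ from $\Sigma$ is admissible, and the map is well defined and surjective.

Conversely, every collinear triple in $\Sigma$ lifts to a collinear triple; compare \cite[Lem.~14]{SD}. If its line lies on $\tV$, lift that line. Otherwise, lift two distinct points of the triple, or lift a point with a tangent direction when all three points coincide. Hence the relation on $\Sigma$ induced from $V(k)/U$ is admissible. This gives injectivity.
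\end{proof}

An \emph{arc} in $D(\tP)$ is a map $\gamma\colon\pi\OO\to D(\tP)$ given in affine coordinates by power series over $\OO$ whose linear term is non-zero modulo $\pi$. That linear term determines a tangent line to $\tV$ at $\tP$, the \emph{direction} of $\gamma$.

\begin{lemma}\label{lem:arcs}
Let $\tP_0,\tP_1,\tP_2\in\Sigma$ be distinct points on a line, which may lie on $\tV$. Let $\gamma_1,\gamma_2$ be arcs in $D(\tP_1),D(\tP_2)$ with skew directions. Then every $P\in D(\tP_0)$ is collinear with a point of $\gamma_1$ and a point of $\gamma_2$.
\end{lemma}

\begin{proof}
Let $\rho$ be the projection from $P$ to $\PP^2_\OO$. Modulo $\pi$, it sends $\tP_1$ and $\tP_2$ to the same point, and it sends the two skew directions to distinct lines. So the system $\rho\gamma_1(s_1)=\rho\gamma_2(s_2)$ holds modulo $\pi$ at $(0,0)$ and has unit Jacobian there. Hensel's lemma gives a solution.
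\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

We begin with three lemmas. For a point $P$ and a tangent direction $d$ at $P$, let $\tau(P,d)$ be the residual point of the corresponding tangent line. This defines a morphism over $\OO$ on the complement of the line directions in the projectivized tangent bundle. After a local trivialization of this bundle we write its tangent vectors as $(u,\delta)$, where $u$ moves the point and $\delta$ moves the direction.

\begin{lemma}\label{lem:tau}
Let $d$ be a tangent direction at $\tP\in\Sigma$. The differential $\tau_*$ at $(\tP,d)$ has the following properties.
\begin{enumerate}
\item Let $d$ be ordinary, with target $\tR$, and let $\ell$ be the tangent line of $\Gamma_{\tP}$ at $\tR$. The vectors $\tau_*(0,\delta)$ fill out $\ell$, and $\tau_*(u,\delta)\in\ell$ if and only if $B(u,d)=0$.
\item If $d$ is inflectional and $\tP$ is parabolic, then
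\[
\tau_*(u,\delta)=u-\frac{\partial_uc(d)}{c(d)}\,d .
\]
As a function of $u$, this is the identity modulo $d$, and it sends $d$ to $-2d$.
\item If $d$ is inflectional and $\tP$ is not parabolic, then $\tau_*(u,\delta)\equiv u$ modulo $\tk d$, and the vectors $\tau_*(0,\delta)$ fill out $\tk d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Projection from $\tP$ is a local isomorphism of $\Gamma_{\tP}$ at $\tR$, which gives the first assertion. For the second, differentiate the relation $\nabla F(P)\cdot R=0$. The Hessian form of $\tilde F$ at $\tP$ induces $B$ on the tangent plane. Hence $\nabla\tilde F(\tP)\cdot\tau_*(u,\delta)$ is a non-zero constant times $B(u,d)$.

(ii), (iii) Write the affine equation of $\tV$ at $\tP$ as $t+G_2+G_3=0$, where $G_2$ and $G_3$ restrict to $Q$ and $c$ on the plane $t=0$. Then
\[
\tau(P,d)=P-\frac{G_2(d)+\partial_PG_3(d)}{G_3(d)}\,d .
\]
The numerator vanishes at $(\tP,d)$. Its variation is $\partial_{\dot d}G_2(d)+\partial_uc(d)$, where the variation $\dot d$ of $d$ has $t$-component $-B(u,d)$.

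In case (ii) we have $B(\cdot,d)=0$. So $\dot d$ lies in the plane $t=0$, and $\partial_{\dot d}G_2(d)=B(\dot d,d)=0$. The last assertion of (ii) follows from $\partial_dc(d)=3c(d)$. In case (iii), take $u=0$ and $\dot d$ independent of $d$. The variation is then $B(\dot d,d)\ne0$.
\end{proof}

If $\tau_*$ is surjective, then by Hensel's lemma every point of the corresponding residue disc is a value of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:A} for infinite $\tk$]
We may assume that $\Sigma\ne\emptyset$. Apply Lemma~\ref{lem:skew} to $\tV$, and lift $\tilde A_1,\tilde A_2$ to $V$. By Lemma~\ref{lem:tau}(i), their tangent sections give two arcs with skew directions, each lying in one class. By Lemma~\ref{lem:arcs}, the point $\tP_0=\tP_1\circ\tP_2$ is class-free.

Suppose that $\tP$ is class-free and $\tP\notin T_{\tR}$. Fix a lift $S$ of $\tP\circ\tR$, which differs from $\tR$. Then $R\mapsto R\circ S$ maps $D(\tR)$ into $D(\tP)$, so $\tR$ is class-free. Thus all points of $\Sigma$ outside the polar of $\tP_0$ are class-free. These points are Zariski dense, so for every $\tR\in\Sigma$ one of them lies outside $T_{\tR}$. Hence all points are class-free, and Lemma~\ref{lem:biject} applies.
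\end{proof}

\subsection{Depth}

From now on $\tk=\FF_q$ has characteristic $p$. Let $f$ be either a character or the class map $V(k)\to V(k)/U_3$. In both cases, the values of $f$ at two points of a collinear triple determine its value at the third.

The \emph{depth} of $f$ is the least $n\geq0$ such that $f(P)$ depends only on $P$ modulo $\pi^{n+1}$. It is finite by Proposition~\ref{prop:structure}. We want to show that it is zero, so we suppose that $n\ge1$.

The lifts of a point modulo $\pi^n$ to points modulo $\pi^{n+1}$ form a torsor under the tangent space of $\tV$. For a tangent vector $u$, we write $P+\pi^nu$ for any point of $V(k)$ that represents the corresponding translate of $P$. A morphism $\phi$ over $\OO$ sends $P+\pi^nu$ to $\phi(P)+\pi^n\phi_*u$.

\begin{definition}
For $\tP\in\Sigma$, put
\[
N(\tP)=\{u: f(P+\pi^nu)=f(P)\text{ for all }P\in D(\tP)\}.
\]
We call $\tP$ \emph{inert} if $N(\tP)$ is the whole tangent space, and \emph{active} otherwise.
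\end{definition}

By minimality of $n$, there is an active point. The set $N(\tP)$ is an additive group, so at an active point it contains at most one $\tk$-line.

\begin{lemma}\label{lem:secant}
Let $\tP,\tR\in\Sigma$ with $\tP\notin T_{\tR}$.
\begin{enumerate}
\item If $\tP$ is inert, then so is $\tR$.
\item If $f$ is a character, then $f(R+\pi^nu)-f(R)$ is additive in $u$ and independent of $R\in D(\tR)$. In particular, $N(\tR)$ contains the direction of every arc in $D(\tR)$ on which $f$ vanishes.
\item Suppose that $f$ is a character and that $\tR$ is the target of $\tP$ in the direction $d$. Then $N(\tR)$ contains the tangent line of $\Gamma_{\tP}$ at $\tR$. Moreover, $\tR$ is inert if and only if $\tk d\subset N(\tP)$. Both hold if $f$ vanishes on an arc in $D(\tP)$ with direction $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tS=\tP\circ\tR$, so that $\tS\neq\tR$. For a fixed lift $S$, the map $R\mapsto R\circ S$ sends $D(\tR)$ to $D(\tP)$ and preserves congruences. This proves (i).

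The map
\begin{equation}\label{eq:secant}
P\circ R=(\nabla F(R)\cdot P)\,P-(\nabla F(P)\cdot R)\,R
\end{equation}
is a morphism near $(\tP,\tR)$. Write its differential as $(u',u)\mapsto\alpha u'+\beta u$. The involution $P\mapsto P\circ\tR$ is regular at $\tP$ and at $\tS$, so $\alpha$ is invertible.

Put $f_P(u)=f(P+\pi^nu)-f(P)$. For all lifts $P$ and $R$,
\begin{equation}\label{eq:pexider}
f_{P\circ R}(\alpha u'+\beta u)=f_P(u')+f_R(u).
\end{equation}
Taking $u=0$ gives $f_{P\circ R}(\alpha u')=f_P(u')$. Therefore
\[
f_P(u'+\alpha^{-1}\beta u)=f_P(u')+f_R(u).
\]
It follows that $f_R(u)=f_P(\alpha^{-1}\beta u)$ is additive and independent of $R$. This proves (ii).

In (iii) we have $\tS=\tP$. By \eqref{eq:secant}, the image of $\beta$ is $\tk d$, and its kernel is the tangent line of $\Gamma_{\tP}$. For fixed $R$, the point $P\circ R$ runs over all of $D(\tP)$ as $P$ does. So \eqref{eq:pexider} gives $f_R(u)=f_S(\beta u)$ for every $R\in D(\tR)$ and every $S\in D(\tP)$. All assertions of (iii) follow.
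\end{proof}

\begin{lemma}\label{lem:null}
Let $p=2$ and let $f$ be a character.
\begin{enumerate}
\item At a cusp, $f$ vanishes on an arc whose direction is ordinary.
\item At an Eckardt point, $f$ vanishes on an arc of any prescribed direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be inflectional at a parabolic point. By Lemma~\ref{lem:tau}(ii), $\tau_*$ is a projection onto the line $d^*=\{u:\partial_uc(d)=0\}$, which differs from $\tk d$. So there is an arc of tangent points with direction $d^*$. At a cusp, $d^*$ is ordinary. This proves (i).

Now let $e$ be a direction at an Eckardt point. If it is a line direction, use the lifted line. Otherwise $\partial_ec(e)=c(e)\ne0$. In characteristic $2$ the form $\partial_ec$ is the square of a linear form, so it has a rational zero $d$, independent of $e$. We have $c(d)\ne0$, since otherwise $d$ would be a multiple root of $c$. Hence $d$ is inflectional and $d^*=\tk e$.
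\end{proof}

\subsection{The Three-Component}

\begin{proposition}\label{prop:three}
Every residue disc lies in one $U_3$-class.
\end{proposition}

\begin{proof}
Let $f$ be the class map. Since $x\circ x=x$, we have $f(\tau(P,d))=f(P)$. If $\tV$ has a rational line, then so does $V$. Every tangent plane meets that line, so $f$ is constant. Assume therefore that $\tV$ has no rational line, and that $f$ has depth $n\geq1$.

\medskip\noindent\textbf{Step 1: All points are active.}
Suppose that $\tP$ is inert, and let $\tR\ne\tP$. If $\tP\notin T_{\tR}$, then $\tR$ is inert by Lemma~\ref{lem:secant}(i). Otherwise $\tR\to\tP$, and $\tR$ is inert because $\tau$ preserves $f$ and preserves congruences. This contradicts the existence of an active point.

\medskip\noindent\textbf{Step 2: All points are parabolic, and $p$ is odd.}
If $\tau_*(u,\delta)=0$ at $(\tP,d)$, then $\tk u\subset N(\tP)$. By Lemma~\ref{lem:tau}(i), it follows that
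\begin{equation}\label{eq:kernel}
\ker B(\cdot,d)\subset N(\tP)\quad\text{for every ordinary direction }d .
\end{equation}
Suppose that $\tP$ is not parabolic. If $Q$ is anisotropic, then \eqref{eq:kernel} gives two distinct lines in $N(\tP)$. If $Q$ is isotropic, there are two inflectional directions, and both lie in $N(\tP)$ by Lemma~\ref{lem:tau}(iii). Both cases contradict Step 1.

So every point is a cusp or an Eckardt point. If $p=2$, cusps are inert by \eqref{eq:kernel}. Eckardt points are then inert as well, since each direction $d$ is inflectional and is killed by the corresponding $\tau_*$. Hence $p$ is odd. By Theorem~\ref{thm:sd1} and the bound $\#\Sigma\ge4$, there is a cusp.

\medskip\noindent\textbf{Step 3: Targets of cusps are cusps.}
For a cusp $\tP$, let $\ell_{\tP}$ be its inflectional tangent line. By \eqref{eq:kernel}, this is the unique line in $N(\tP)$.

Let $\tP\to\tR$, and let $e$ span the tangent line of $\Gamma_{\tP}$ at $\tR$. By Lemma~\ref{lem:tau}(i), every point of $D(\tR)$ has the form $\tau(P,d)$ with $P\in D(\tP)$. Varying $d$ does not change $f$, so $\tk e\subset N(\tR)$.

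Suppose that $\tR$ is Eckardt, with cubic form $c$. Since $c$ is separable, the quadratic form $\partial_ec$ is non-zero. As $q\ge3$, there is a direction $d$, independent of $e$, with $\partial_ec(d)\ne0$. The map $\tau_*$ of Lemma~\ref{lem:tau}(ii) is surjective, so $\tau$ covers $D(\tR)$ and $\tau_*$ preserves $N(\tR)$. But $\tau_*$ moves the line $\tk e$, which contradicts Step 1. Hence $\tR$ is a cusp, and $\ell_{\tR}$ is the tangent line of $\Gamma_{\tP}$ at $\tR$.

\medskip\noindent\textbf{Step 4: The lines $\ell_{\tP}$ are concurrent.}
Let $\tP,\tR$ be distinct cusps. Their lines are distinct, since $\ell_{\tP}$ meets $\tV$ only at $\tP$. If one cusp is a target of the other, the two lines are coplanar by Step 3.

Otherwise $\tS=\tP\circ\tR$ differs from both. Composition with a lift of $\tS$ identifies $D(\tP)$ with $D(\tR)$, and $N(\tP)$ with $N(\tR)$. It therefore takes $\ell_{\tP}$ to $\ell_{\tR}$. It preserves every plane through $\tS$, so the two lines are again coplanar.

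Thus the lines meet pairwise. They do not all lie in one plane. Indeed, for $\tP\to\tR\to\tR'$, the lines $\ell_{\tP},\ell_{\tR}$ span $T_{\tP}$, while $\ell_{\tR},\ell_{\tR'}$ span $T_{\tR}\neq T_{\tP}$. So they all pass through one point $O$, and $O\notin\tV$.

\medskip\noindent\textbf{Step 5: Conclusion.}
For a cusp $\tR$ we have $\tilde F(\tR+sO)=s^3\tilde F(O)$. So $\partial_O\tilde F$ vanishes to order at least $2$ along $\ell_{\tR}$ at $\tR$. For any cusp $\tP$, the polar of $O$ therefore meets $\Gamma_{\tP}$ with multiplicity at least $2$ at each of the $q\ge3$ targets. It also passes through $\tP$. By B\'ezout's theorem it contains $\Gamma_{\tP}$, and hence $T_{\tP}$. There are at least four cusps, and their tangent planes are distinct. This contradicts Lemma~\ref{lem:polar}.
\end{proof}

\subsection{The Two-Component}

\begin{proposition}\label{prop:two}
If $\#\Sigma>1$, then every character is constant on residue discs.
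\end{proposition}

\begin{proof}
Suppose that $f$ is a character of depth $n\ge1$.

\medskip\noindent\textbf{Step 1: A degenerate configuration.}
Suppose that $p=2$ and that $\Sigma\subset T_{\tE}$ for an Eckardt point $\tE\in\Sigma$. Then $\Sigma$ is the set of rational points on one or more rational lines through $\tE$.

Let $\tP\ne\tE$ lie on such a line $L$. Then $T_{\tP}\cap T_{\tE}=L$, so $\tP$ has no target. Its form $Q$ thus vanishes in all $q+1\geq3$ directions, and $\tP$ is Eckardt.

Given $\tP_0\in L(\tk)$, choose two other rational points $\tP_1,\tP_2$ of $L$. By Lemma~\ref{lem:null}(ii), $f$ vanishes on arcs in $D(\tP_1)$ and $D(\tP_2)$ with directions different from $L$. Distinct Eckardt points have distinct tangent planes, so these directions are skew. Lemma~\ref{lem:arcs} gives $f=0$ on $D(\tP_0)$. Hence $f=0$, a contradiction. We may therefore exclude this configuration.

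\medskip\noindent\textbf{Step 2: Eckardt points are inert.}
For $p=2$, this follows from Step 1 and Lemmas~\ref{lem:secant}(ii) and~\ref{lem:null}(ii). For odd $p$ there is an inflectional direction, since $q+1>3$. By Lemma~\ref{lem:tau}(ii), the whole disc consists of tangent points, so $f$ vanishes on it.

\medskip\noindent\textbf{Step 3: Points with $B\ne0$ are inert.}
At such a point $\tP$, every ordinary direction $d$ has $B(\cdot,d)\ne0$. By Lemma~\ref{lem:tau}(i), $f$ vanishes on the disc of its target. So $\tk d\subset N(\tP)$ by Lemma~\ref{lem:secant}(iii). This suffices if there are two ordinary directions.

Otherwise $q=2$ and $Q$ has two rational zeros. If one of them is inflectional, then $f$ vanishes on $D(\tP)$ by Lemma~\ref{lem:tau}(iii). If both are line directions, then $\Gamma_{\tP}$ is a triangle with six rational points. Since $\#\Sigma$ is odd, $\Sigma\not\subset T_{\tP}$. Lemma~\ref{lem:secant}(ii) then puts both line directions in $N(\tP)$.

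\medskip\noindent\textbf{Step 4: There are three active cusps.}
By Steps 2 and 3, we have $p=2$, and every active point $\tP$ is parabolic and not Eckardt. It has $q\ge2$ targets. By Lemma~\ref{lem:secant}(iii), at most one of them is inert.

Let $\tR$ be an active target. Then $N(\tR)$ contains the tangent line of $\Gamma_{\tP}$ at $\tR$, which does not lie on $\tV$. By Lemma~\ref{lem:secant}(ii), a rational line of $\tV$ through $\tR$ would give a second line in $N(\tR)$. So $\tR$ is a cusp. Repeating this gives active cusps $\tP_1\to\tP_2\to\tP_3$. They are distinct, because $\tP_1\notin T_{\tP_2}$.

\medskip\noindent\textbf{Step 5: Conclusion.}
Let $\tP$ be any active cusp. By Lemmas~\ref{lem:null}(i) and~\ref{lem:secant}(iii), it has an inert target $\tI$. By Lemma~\ref{lem:secant}(i), every inert point lies in $T_{\tP}$, and so is a target of $\tP$. Hence $\tI$ is the only inert point of $\Sigma$. In particular it does not depend on $\tP$.

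Let $\tR$ be an active target of $\tP$. Then $\tI\in T_{\tR}$, so the tangent line of $\Gamma_{\tP}$ at $\tR$ cuts out $2\tR+\tI$.

In characteristic $2$, the cuspidal cubic $\Gamma_{\tP}$ has the equation $x^2z+y^3=0$ in suitable coordinates. Its $x$-derivative is zero, so all its tangent lines pass through the flex $(1:0:0)$. Since $\tR$ is not a flex, this point is $\tI$. Consequently $\partial_{\tI}\tilde F$ vanishes on $T_{\tP}$.

The polar of $\tI$ thus contains the three distinct planes $T_{\tP_i}$. This contradicts Lemma~\ref{lem:polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for finite $\tk$]
The bound $\#\Sigma\ge(q-1)^2$ shows that $\#\Sigma>1$ outside the excluded case. By Propositions~\ref{prop:structure}, \ref{prop:three} and~\ref{prop:two}, all points of $\Sigma$ are class-free. Lemma~\ref{lem:biject} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

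Now $\tk=\FF_2$ and $\#\Sigma=1$. By Propositions~\ref{prop:structure} and~\ref{prop:three}, $\MU(k)$ is a finite elementary abelian $2$-group. It remains to study its characters.

\subsection{The Rescaled Surface}\label{sec:rescale}

Choose $P_0\in V(k)$, and coordinates $(w:x:y:t)$ over $\OO$ in which $P_0=(1:0:0:0)$ has tangent plane $t=0$. The equation of $V$ becomes
\[
t\bigl(w^2+w\,m_1(x,y,t)+m_2(x,y,t)\bigr)=w\,Q_0(x,y)+c(x,y),
\]
with $m_i$ homogeneous of degree $i$. Expanding the Hessian gives $H^*(P_0)=\operatorname{disc}Q_0$.

The point $\tP_0$ has no target and lies on no rational line. So $Q_0=\pi g$ for an integral quadratic form $g$, and $\tilde c$ is irreducible. Also $\tilde m_1=t$. Indeed, otherwise $\tilde m_1(x,y,1)$ has a zero in $\FF_2^2$, and solving for $w$ gives a second point of $\tV$.

Every point of $V(k)$ has the form $w=1$, $(x,y)=\pi z$, $t=\pi^3t'$, with $z\in\OO^2$ and $t'\in\OO$. In these coordinates the equation is
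\begin{equation}\label{eq:W}
W\colon\quad t'+\pi^2\Psi(z,t')=g(z)+c(z),
\end{equation}
where $\Psi$ is an integral polynomial of degree at most $3$. By Hensel's lemma, $z$ identifies $V(k)$ with $\OO^2$.

From now on, residue discs, targets and depth refer to the smooth affine model $W$. Its reduction has four rational points $z\in\FF_2^2$ and no rational line. The proofs of Lemmas~\ref{lem:tau}, \ref{lem:secant} and~\ref{lem:null} are local at the points concerned, so these lemmas apply to $W$.

The quadratic form of $W$ at $z$ is congruent modulo $\pi^2$ to
\[
g_z=g+\partial_zc .
\]
The map $z\mapsto\partial_z\tilde c$ is a bijection from $\FF_2^2$ onto the squares of linear forms, since $\partial_z\tilde c(z)=\tilde c(z)\ne0$ for $z\neq0$. So the $xy$-coefficient of $\tilde g_z$ does not depend on $z$. If it is $1$, then $v(H^*)=2$ on $V(k)$. If it is $0$, then $v(H^*)\ge4$ on $V(k)$. This is the dichotomy in Theorem~\ref{thm:B}.

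A line whose reduction is parallel to the $t'$-axis meets $W$ in at most one integral point, counted with multiplicity. So every collinear triple has the form $z,\ z+sd,\ z+s'd$ with $d\in\OO^2$ primitive and $s,s'\in\OO$. The sum of the roots of \eqref{eq:W} along the line gives
\begin{equation}\label{eq:vieta}
s+s'\equiv-\frac{g_z(d)}{c(d)}\pmod{\pi^2}.
\end{equation}
Two of $0,s,s'$ agree modulo $\pi$. After reordering the triple, we may and do assume that $s\in\pi\OO$.

\subsection{The Case $v(H^*)=2$}\label{sec:casei}

The forms $\tilde g_z$ are the four binary quadratic forms over $\FF_2$ with $xy$-coefficient $1$. Exactly one of them is anisotropic. Let it be $\tilde g_\sigma$.

The other three points are targets of $\sigma$. By Lemma~\ref{lem:tau}(i), every character vanishes on their discs. By \eqref{eq:vieta}, a line through two points of $D(\sigma)$ has its third point outside $D(\sigma)$. So every character is constant on $D(\sigma)$.

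Conversely, for $z=\sigma+d\ne\sigma$ we have $\tilde g_z(d)=\tilde g_\sigma(d)+\tilde c(d)=0$. So no collinear triple reduces to $(z,z,\sigma)$. Every collinear triple therefore has either zero or two points in $D(\sigma)$, and the indicator function of $D(\sigma)$ is a character. Hence $\MU(k)\cong\Z/2$.

\subsection{The Case $v(H^*)\geq4$}

\noindent\textbf{Step 1: A normal form.}
Let $k'/k$ be the unramified cubic extension, with ring of integers $\OO'$. Up to a unit, $c(x,y)=\Nm(x-\theta y)$, where $\OO'=\OO[\theta]$. If $h$ is the minimal polynomial of $\theta$, then $(\OO+\OO\theta)/h'(\theta)$ is the lattice $M\subset\OO'$ of elements of trace zero. We may thus identify $\OO^2$ with $M$, and $c$ with a unit multiple of the norm. Then
\[
\partial_zc(d)=c(d)\Tr(z/d).
\]
The non-zero elements of $M/\pi M$ are the roots $\alpha,\alpha^2,\alpha^4$ of $X^3+X+1$. All other non-zero elements of $\FF_8$ have trace $1$.

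The quadratic form $c(d)\Tr(1/d)$ therefore reduces to the anisotropic form. Together with the forms $\partial_zc$, it spans the integral quadratic forms on $M$. Since $\tilde g$ is a square, a translation of $z$ turns \eqref{eq:vieta} into
\begin{equation}\label{eq:trace}
s+s'\equiv-\Tr\frac{z+\eta}{d}\pmod{\pi^2},\qquad\text{for a fixed }\eta\in\pi\OO .
\end{equation}

Let $\zeta_0\in M$ lift $\alpha$, and let $\zeta_1,\zeta_2$ be its successive Frobenius conjugates, with indices taken modulo $3$. Then $\zeta_0+\zeta_1+\zeta_2=0$, and modulo $\pi$ we have
\[
\Tr(\zeta_i/\zeta_i)\equiv1,\qquad\Tr(\zeta_i/\zeta_{i+1})\equiv1,\qquad\Tr(\zeta_i/\zeta_{i+2})\equiv0 .
\]
So $0$ is an Eckardt point of $\tilde W$. Each $\tilde\zeta_i$ is a cusp with inflectional direction $\tilde\zeta_{i+2}$. Its targets are $0$, in the direction $\tilde\zeta_i$, and $\tilde\zeta_{i+2}$, in the direction $\tilde\zeta_{i+1}$.

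\medskip\noindent\textbf{Step 2: A candidate character.}
Write $z\in D(\tilde\zeta_i)$ as $z=a\zeta_i+b(z)\zeta_{i+2}$, so that $b(z)\in\pi\OO$. Put $\gamma=\Tr((\zeta_0+\eta)/\zeta_2)\in\pi\OO$. Define
\[
\chi(z)=\begin{cases}
\pi^{-1}(b(z)+\gamma)\bmod\pi&\text{if }z\not\equiv0\pmod\pi,\\
0&\text{if }z\equiv0\pmod\pi.
\end{cases}
\]
We compute the sum of $\chi$ over a collinear triple $z,\ z+sd,\ z+s'd$ with $s\in\pi\OO$. If $z\in D(0)$, all three points lie in $D(0)$ and the sum is zero. Otherwise we may assume by symmetry that $z=a\zeta_0+b\zeta_2\in D(\tilde\zeta_0)$.

In the three cases below, congruences are modulo $\pi^2$. Signs and unit factors in front of elements of $\pi\OO$ can then be ignored. We scale $d$ by a unit, and $\varepsilon$ denotes an element of $\pi\OO$.

\begin{enumerate}[label=(\alph*)]
\item Let $d=\zeta_0+\varepsilon\zeta_2$. Then $b(z+sd)\equiv b$, and the third point lies in $D(0)$. The sum of $\chi$ is $0$.

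\item Let $d=\zeta_2+\varepsilon\zeta_0$. Then $z\equiv a\zeta_0+bd$. Since $\Tr(\zeta_0^2/\zeta_2^2)\in\pi\OO$, we have $\Tr(\zeta_0/d)\equiv\Tr(\zeta_0/\zeta_2)$. So \eqref{eq:trace} gives $s+s'\equiv\gamma+b$. The three $b$-coordinates $b,\ b+s,\ b+s'$ add up to $\gamma$, and the sum of $\chi$ is $0$.

\item Let $d=\zeta_1+\varepsilon\zeta_0$. Then $z\equiv\mu\zeta_0-bd$, where $\mu=a-b$ is a unit. We have
\[
\Tr(\zeta_0/d)\equiv\Tr(\zeta_0/\zeta_1)+\varepsilon,\qquad
\Tr(\zeta_0/\zeta_1)=-3-\Tr(\zeta_0/\zeta_2).
\]
So \eqref{eq:trace} gives $s'\equiv3\mu+\gamma+\varepsilon+b+s$. Therefore
\begin{align*}
z+s'd&\equiv(\mu+\varepsilon)\zeta_0+(3\mu+\gamma+\varepsilon+s)\zeta_1\\
&=-(\mu+\varepsilon)\zeta_2+(2\mu+\gamma+s)\zeta_1 .
\end{align*}
The three $b$-coordinates are $b,\ b+s,\ 2+\gamma+s$. They add up to $2+\gamma$, and the sum of $\chi$ is $2/\pi\bmod\pi$.
\end{enumerate}

If $k\ne\Q_2$, then $2\in\pi^2\OO$. So $\chi$ is a non-zero character, and $\MU(k)$ is non-trivial.

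\medskip\noindent\textbf{Step 3: The field $\Q_2$.}
Let $k=\Q_2$ and $\pi=2$. Suppose that $f$ is a non-zero character, of depth $n$. Each of the four points of $\tilde W$ is a target, so each disc contains tangent points. Hence $n\ge1$.

The point $0$ is inert, by Lemmas~\ref{lem:secant}(ii) and~\ref{lem:null}(ii). So $\tilde\zeta_i\in N(\tilde\zeta_i)$ by Lemma~\ref{lem:secant}(iii). If $\tilde\zeta_i$ is active, then $\tilde\zeta_{i+1}\notin N(\tilde\zeta_i)$, and the same lemma shows that $\tilde\zeta_{i+2}$ is active. Thus all three cusps are active. By Lemma~\ref{lem:secant}(ii),
\begin{equation}\label{eq:top}
f(z+2^nu)=f(z)+1\qquad\text{for }z\in D(\tilde\zeta_i)\text{ and }u\notin\FF_2\tilde\zeta_i .
\end{equation}

Suppose that $n=1$. Then $f-\chi$ is constant on each $D(\tilde\zeta_i)$. A triple of type (b) shows that these constants are zero. The sum of $f$ over a triple of type (c) is then $1$, a contradiction.

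Suppose that $n\ge2$. Consider the plane $z=\zeta_0+s\zeta_1$, with coordinates $(s,t')$. For $s\in\OO$, let $P(s)$ be the integral point of $W$ in this plane with first coordinate $s$. The tangent line at $P(0)$ in this plane meets $W$ again at $P(r)$, where $r$ is a unit. Thus $f(P(r))=0$.

Put $s_1=2^{n-1}$, and write $P(s_1)\circ P(r)=P(s_2)$. Then $f(P(s_1))=f(P(s_2))$. The line through $P(s_1)$ and $P(r)$ is congruent modulo $2^{n-1}$ to the tangent line through $P(0)$ and $P(r)$.

Restrict \eqref{eq:W} to a line $t'=t_0+t_1s$. The coefficient of $s^3$ is a unit. The coefficients of $s^3$ and $s^2$ depend on $(t_0,t_1)$ only through the term $4\Psi$. So the sums of the roots on our two lines agree modulo $2^{n+1}$:
\[
s_1+s_2+r\equiv r\pmod{2^{n+1}}.
\]
Hence $s_2-s_1\equiv2^n\pmod{2^{n+1}}$. By \eqref{eq:top} we get $f(P(s_1))\ne f(P(s_2))$, a contradiction.

So $\MU(\Q_2)$ is trivial. This completes the proof of Theorem~\ref{thm:B}.\qed

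\begin{proof}[Proof of Corollary~\ref{cor:list}]
Combine Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:sd1}. In cases (i) and (ii) the loop has order $3$ or $9$ and satisfies $x\circ x=x$, so it has exponent $3$. It is generated by two elements, and is therefore an abelian group by Moufang's theorem.
\end{proof}

\section{Disclosure of Artificial Intelligence (AI) Use}

The arguments and the text of this paper were produced by an AI system. No proof depends on a computer calculation.

\end{document}
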